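\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Pt}{P_{\CC_0}}

\begin{document}

\title{An exact disordered critical point in a model glass-former}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of a network glass-former, with nearest-neighbour interactions and no quenched disorder, whose overlap with a quenched reference configuration maps exactly onto the nearest-neighbour random-field Ising model. The mapping holds in any dimension $d$ and for all sizes, temperatures and couplings, including the critical region. A Gaussian energy landscape gives the standard Gaussian random-field model, with explicit parameters. In $d=3$ we prove that the overlap has a first-order line at low temperature, and that the singularities end at a finite temperature, at a point where a correlation length diverges. We also determine the interfacial barrier at low temperature. It grows as $L^{d-1}$ for a typical reference configuration, but only as $L^{d-2}$ in the overlap histogram averaged over reference configurations.
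\end{abstract}

\maketitle

A long-standing hope in the theory of glasses is that slow relaxation has a thermodynamic signature, even though ordinary structural probes show very little~\cite{review}. Random first-order transition theory~\cite{KTW} looks for this signature in the overlap $Q$ between two configurations. When a liquid is attracted with strength $\eps$ to a frozen equilibrium configuration, mean-field theory predicts a line of first-order transitions between phases of low and high overlap~\cite{FP97}. Field theory adds that the critical point ending this line, if it survives in finite dimensions, belongs to the universality class of the random-field Ising model (RFIM)~\cite{FP13,BCTT14}. The liquid then generates its own random field, through the choice of the frozen configuration.

Berthier and Jack~\cite{BJ} found numerical evidence for this critical point in a Lennard-Jones mixture of up to 256 particles. Similar evidence was obtained in a plaquette model~\cite{JG}. Finite-size scaling by Guiselin, Berthier and Tarjus~\cite{GBT20,GBT22} supports RFIM criticality in $d=3$ and the absence of a transition in $d=2$. Explicit random Ising Hamiltonians have also been derived for the overlap~\cite{SWHW,BCTT18}, but in finite dimensions these derivations involve approximations. Here we give a model in which the correspondence with the RFIM is an identity, valid at the critical point itself. We use it to prove the main features of the predicted phase diagram, and to find the exponent $\theta$ of the interfacial cost $\Delta F\sim L^\theta$, which Ref.~\cite{BJ} left open. The model is designed to be solvable, and we do not claim a proof for the Lennard-Jones mixture.

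We consider a network of two species on a periodic hypercubic lattice with $V=L^d$ sites, where $L$ is a power of two. A \emph{node} sits at each site $x$ and a \emph{bridge} on each bond $e$, so there are $N=(d+1)V$ particles. Bridge $e$ has a state $b_e$. The state of node $x$ consists of an internal coordinate $y_x$ and an arm $a_{xe}$ for each adjacent bond. Each of these variables takes $q$ values, and the energy is
\begin{equation}
E(\CC)=\sum_x u(y_x)+\sum_x\sum_{e\ni x}U(a_{xe},b_e),
\end{equation}
with $U(a,b)=0$ if $a=b$ and $U=\infty$ otherwise. A node therefore changes state whenever a bridge in its cage moves. The well energies $u(1),\dots,u(q)$ are arbitrary and are the same at every site.

In equilibrium the $b_e$ are independent and uniform, and the $y_x$ are independent with law $\pi_T(y)\propto e^{-u(y)/T}$. As in plaquette models, the bulk thermodynamics is trivial. Our main example is a Gaussian landscape, in which $u(j)$ is the $(j-\frac12)/q$ quantile of a centred normal law of variance $\sigma^2$, and $q\to\infty$. The specific heat per node is then $c_v=\sigma^2/T^2$. If wells are left at rate $e^{u/T}$, the typical waiting time has the super-Arrhenius form $e^{\sigma^2/T^2}$~\cite{trap}.

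As in Refs.~\cite{FP97,BJ}, a reference configuration $\CC_0$ is drawn from equilibrium at temperature $T'$. A second configuration $\CC$ is sampled with weight $e^{-(E-\eps NQ)/T}$, where $\eps>0$. Here $Q$ is the fraction of particles that \emph{overlap}, meaning that they have the same state in $\CC$ and $\CC_0$. This is the usual positional overlap if distinct states are placed further apart than the overlap tolerance. Brackets and $\Pt$ denote thermal averages and probabilities at fixed $\CC_0$, and an overbar denotes the average over $\CC_0$.

Mark each overlapping node independently with probability $1-e^{-\eps/T}$. Let $S$ be the set of marked nodes, and put $s_x=+1$ on $S$ and $s_x=-1$ elsewhere. Our central result is that, \emph{for every $L$, $q$, $u$, $T$ and $\eps$,}
\begin{equation}
\Pt(s)=\frac1Z\exp\Big(J\sum_{\langle xx'\rangle}s_xs_{x'}+\sum_xh_xs_x\Big),
\qquad J=\tfrac14\ln(1+1/z),\qquad 2h_x=\ln(z\rho_x)-4dJ,
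\label{rfim}
\end{equation}
where $z=e^{\eps/T}/(q-1)$ and $\rho_x=(1-e^{-\eps/T})(q-1)\pi_T(y_x^0)$. The coupling is uniform and ferromagnetic. The fields are independent and identically distributed, because the reference coordinates $y^0_x$ are.

The proof is a variant of the decoration transformation~\cite{Fisher59}. Let $o_x$ be the indicator that node $x$ overlaps. This requires $y_x=y_x^0$, and $b_e=b_e^0$ on all $2d$ adjacent bonds. Marking amounts to writing $e^{\eps o_x/T}=1+(e^{\eps/T}-1)o_x$ and keeping the second term at the sites of $S$. For fixed $S$ the remaining sums factorise:
\begin{itemize}
\item a site in $S$ gives $(e^{\eps/T}-1)\pi_T(y^0_x)=z\rho_x$, and any other site gives $1$;
\item a bond touching $S$ gives $e^{\eps/T}/q$, and any other bond gives $(e^{\eps/T}+q-1)/q$.
\end{itemize}
The ratio of the two bond factors is $r=z/(1+z)=e^{-4J}$. The number of bonds touching $S$ is $d|S|+\frac12|\partial S|$, where $\partial S$ is the set of bonds with exactly one end in $S$. The weight of $S$ is therefore proportional to
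\begin{equation}
r^{\,d|S|+|\partial S|/2}\prod_{x\in S}z\rho_x ,
\label{gas}
\end{equation}
which is Eq.~(\ref{rfim}). The same factorisation shows that, given $S$, the bridges touching $S$ overlap with certainty, and the others overlap independently with probability $r$.

For the Gaussian landscape we let $q\to\infty$ at fixed $z$ and $L$, so that $\eps$ is measured from the trivial offset $T\ln q$. Every overlapping node is then marked, so that \emph{the local overlap is the Ising spin}: $o_x=(1+s_x)/2$. The reference energy $u(y^0_x)$ is normal with mean $-\sigma^2/T'$ and variance $\sigma^2$, and $\ln\rho_x=-u(y^0_x)/T-\sigma^2/2T^2$. Hence $h_x=h+\Delta g_x$, with independent standard normal variables $g_x$ and
\begin{equation}
\Delta=\frac{\sigma}{2T}=\frac{\sqrt{c_v}}{2},\qquad
2h=\ln z-4dJ+\frac{\sigma^2}{TT'}-\frac{\sigma^2}{2T^2}.
\label{gauss}
\end{equation}
This is the standard Gaussian RFIM. The link between the field variance and the specific heat, anticipated in Ref.~\cite{SWHW}, is exact here. The coupling still enters the weights as $z^{NQ}$. We work in this limit until the end of the paper, where we return to finite $q$.

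The symmetric line $h=0$ defines a coupling $\eps^*(T,T')$. On this line $J$ is the unique solution of
\begin{equation}
4dJ+\ln(e^{4J}-1)=\frac{\sigma^2}{TT'}-\frac{\sigma^2}{2T^2}.
\label{line}
\end{equation}
Take $T'=T$. As $T\to\infty$ in $d=3$, $J\to0.08$ and $\Delta\to0$, which is deep in the paramagnetic phase. As $T\to0$, $J\simeq\sigma^2/[8(d+1)T^2]$ and $\Delta/J\to0$, which is deep in the ferromagnetic phase. In the second regime $\eps^*/T\simeq\ln q-\sigma^2/[2(d+1)T^2]$, which is the configurational entropy per particle. Cooling lowers the attraction needed to localise the liquid, so that bridges increasingly overlap only next to an overlapping node. This is why $J$ grows.

In $d=2$ the Gibbs state of the Gaussian RFIM is almost surely unique for all $J$ and $h$~\cite{AW}, so the overlap never jumps. For $d\ge3$ we now examine its distribution on the line $h=0$. Below, $c$ and $C$ are positive constants independent of $L$. ``Typically'' means with probability tending to one over $\CC_0$, and $O(\sqrt V)$ is meant in probability. We use Gaussian concentration~\cite{BLM}: a function $f(g)$ with Lipschitz constant $\Lambda$ satisfies $\overline{e^{t(f-\bar f)}}\le e^{t^2\Lambda^2/2}$. The logarithm of any restricted partition function has $\Lambda\le\Delta\sqrt V$.

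The main tool is a contour estimate. Fix $0<w<10^{-3}$. There is a constant $K(d,w)$ such that, if
\begin{equation}
h=0,\qquad J\ge K\max(1,\Delta),
\label{low}
\end{equation}
then for large $L$ all $\CC_0$ outside a set of probability $e^{-cL^{d-2}}$ satisfy
\begin{equation}
\Pt\big(\text{no set $A$ has }|\partial A|\le\alpha L^{d-1}\text{ and }|S\triangle A|\le wV\big)\le e^{-(2-w)\alpha JL^{d-1}}
\label{contour}
\end{equation}
for all $\alpha\in[w,3]$. We prove this at the end of the paper, by adapting the Ding--Zhuang proof~\cite{DZ} of order in the RFIM~\cite{BK}. By Eq.~(\ref{line}), condition (\ref{low}) holds at $\eps^*$ for all sufficiently low $T=T'$.

We also need two elementary facts. First, a set $A$ of density $v$ obeys
\begin{equation}
|\partial A|\ge8v(1-v)L^{d-1}.
\label{iso}
\end{equation}
Indeed, the Efron--Stein inequality~\cite{BLM} bounds $v(1-v)$ by $1/(4L^{d-1})$ times the number of lattice lines that meet both $A$ and its complement. Each such line contains at least two bonds of $\partial A$.

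Second, $Q$ is close to $\phi=|S|/V$. If $B$ is the number of overlapping bridges not touching $S$, then $Q-\phi=(|\partial S|/2+B)/N$. Take $K$ large enough that $r\le w/2$. Then $B\le wN$, except with conditional probability $e^{-cV}$. Apart from this exception, for fixed $w'>0$ and large $L$,
\begin{equation}
0\le Q-\phi\le w'+w\quad\text{whenever }|S\triangle A|\le w'V\text{ for some $A$ with }|\partial A|\le3L^{d-1}.
\label{Qphi}
\end{equation}

Let $\Omega^-=\{\phi\le2w\}$ and $\Omega^+=\{\phi\ge1-2w\}$, with restricted partition functions $Z^\mp$. Equations (\ref{contour}) and (\ref{iso}), with $\alpha=w$, show that $\Omega^+\cup\Omega^-$ typically has thermal probability tending to one. The function $Y_0=\ln(Z^+/Z^-)$ is odd in $g$ and has Lipschitz constant at most $2\Delta\sqrt V$. The averaged distribution of $Q$ thus has two peaks of equal weight, and in each sample both peaks have probability at least $e^{-O(\sqrt V)}$. By Eq.~(\ref{Qphi}) they lie at $Q\le5w$ and $Q\ge1-2w$.

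Changing $\ln z$ by $t$ multiplies the weights by $e^{tNQ}$, which overwhelms a factor $e^{O(\sqrt V)}$. Therefore
\begin{equation}
\limsup_{L\to\infty}\overline{\langle Q\rangle}\le6w\quad(\eps<\eps^*),\qquad
\liminf_{L\to\infty}\overline{\langle Q\rangle}\ge1-3w\quad(\eps>\eps^*).
\label{jump}
\end{equation}
At low temperature the transition is first order, and it lies exactly on the line (\ref{line}).

Following Ref.~\cite{BJ}, we separate thermal and sample-to-sample fluctuations,
\[
\chi_T=N\overline{\big(\langle Q^2\rangle-\langle Q\rangle^2\big)},\qquad
\chi_{\rm dis}=N\Big(\overline{\langle Q\rangle^2}-\overline{\langle Q\rangle}^{\,2}\Big).
\]
Let $\chi^I_T$ and $\chi^I_{\rm dis}$ be the same quantities with $|S|/N$ in place of $Q$. Up to normalisation, these are the RFIM susceptibilities. With $\kappa=2d+1$, at every state point,
\begin{equation}
\chi^I_T\le\chi_T\le\kappa^2\chi^I_T+\tfrac14,\qquad
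\chi^I_{\rm dis}\le\chi_{\rm dis}\le\kappa^2\chi^I_{\rm dis}.
\label{compare}
\end{equation}
To see this, let $F(S)$ be the conditional mean of $NQ$ given $S$. The conditional variance is at most $N/4$. Adding a site to $S$ raises $F$ by an amount between $1$ and $\kappa$, so $F-|S|$ and $\kappa|S|-F$ are increasing. If $f'$ and $f-f'$ are increasing, the FKG inequality~\cite{FKG} gives $\Var f-\Var f'=\Cov(f-f',f+f')\ge0$. This proves the thermal bounds. Thermal averages of increasing functions increase with each $g_x$, so the same argument for the product law of $g$ proves the disorder bounds.

The Schwartz--Soffer argument~\cite{SS} now applies. Gaussian integration by parts gives $\overline{\langle|S|\rangle\sum_xg_x}=2\Delta N\chi^I_T$. The Cauchy--Schwarz inequality and Eq.~(\ref{compare}) then give
\begin{equation}
\chi_{\rm dis}\ge(d+1)\,c_v\,\kappa^{-4}\,(\chi_T-\tfrac14)_+^2 .
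\label{ss}
\end{equation}
So disorder dominates wherever $\chi_T$ diverges. Under condition (\ref{low}), the relation $\chi_{\rm dis}\propto\chi_T^2$ observed in Ref.~\cite{BJ} holds in both directions:
\begin{equation}
cN\le\chi_{\rm dis}\le N,\qquad c\sqrt N\le\chi_T\le C\sqrt N .
\label{fss}
\end{equation}

The bound $\chi_{\rm dis}\le N$ is trivial, and Eq.~(\ref{ss}) then bounds $\chi_T$ from above. Bimodality gives $\chi_T+\chi_{\rm dis}\ge cN$, hence the lower bound on $\chi_{\rm dis}$. For the last bound, write $g_x=g_x^\perp+\gamma/\sqrt V$, where $\sum_xg^\perp_x=0$ and $\gamma$ is an independent standard normal variable. The derivative $\partial Y_0/\partial\gamma$ lies between $\Delta\sqrt V$ and $2\Delta\sqrt V$. At $\gamma=0$, Chebyshev's inequality gives $|Y_0|\le4\Delta\sqrt V$ with probability at least $3/4$, and $Y_0$ then vanishes at some $|\gamma|\le4$. Thus $|Y_0|\le1$ with probability at least $c/\sqrt V$, which far exceeds the probability of the set excluded in Eq.~(\ref{contour}). In these samples both phases are populated and the thermal variance of $Q$ is at least $c$, so $\chi_T\ge c\sqrt N$.

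We next show that the singularities terminate, taking $d=3$ and $T'=T$. Consider a cube of odd side $\ell$, and compare plus and minus boundary spins. Let $D(\ell)$ be the disorder-averaged difference in the probability that the central node overlaps. It decreases with $\ell$, and it obeys a finite-size criterion of a standard type~\cite{MO}:
\begin{equation}
D(3\ell)\le26\,\ell^2D(\ell)^2 .
\label{crit}
\end{equation}
To prove this, couple the two boundary conditions monotonically in the cube of side $3\ell$. The centre feels a difference only if the two configurations disagree on the shell at sup-norm distance $\ell$, which has at most $26\ell^2$ sites. The probability of disagreement at a shell site is bounded by the boundary influence in the cube of side $\ell$ around it. The effect of any disagreement is bounded by the influence in the central cube of side $\ell$. These two cubes are disjoint, so the disorder average factorises.

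Thus $f(\ell)=234\,\ell^2D(\ell)$ satisfies $f(3\ell)\le f(\ell)^2$. Call a state point \emph{regular} if $f(\ell)<1$ for some $\ell$, and \emph{singular} otherwise. Define the correlation length $\xi$ as the least $\ell$ with $f(\ell)\le\frac12$. Each $f(\ell)$ is continuous in $T$ and $z$. Hence the singular set is closed, and $\xi$ diverges on approaching it. Near a regular point, $D$ decays faster than any power, uniformly. Since $D(\ell)$ bounds the averaged thermal covariance of $o_x$ at the centre with any site outside the cube, $\chi_T=\partial\overline{\langle Q\rangle}/\partial\ln z$ is bounded there, uniformly in $L$. The points where Eq.~(\ref{jump}) holds are therefore singular.

At high temperature every point is regular. By Weitz's theorem~\cite{Weitz}, the marginal at the centre equals the marginal on the tree of self-avoiding walks, where leaves that close a loop are fixed independently of the boundary condition. Change the boundary spins on this tree one at a time. The influence of each is a product, along a walk, of the one-step influences of a spin on its predecessor $x$. By Eq.~(\ref{gas}), the odds that $x$ is marked equal some $X\le z\rho_x$ if its successor is marked, and $rX$ otherwise. The one-step influence is then
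\begin{equation}
\frac{X}{(1+X)(1+z+zX)}\le\min\Big\{z\rho_x,\ \frac1z,\ \frac{\max(1,\rho_x)}{5.2}\Big\}.
\label{step}
\end{equation}
The last bound uses $z\ge X/\rho_x$ and $X^{-1}+2+2X+X^2\ge X^{-1}+3X+\frac74>5.2$.

The $\rho_x$ along a walk are independent, and there are at most $6\cdot5^{k-1}$ walks of length $k$. So $D$ decays exponentially whenever the right side of Eq.~(\ref{step}) has mean below $1/5$. At high $T$ this holds for all $z$, because $\overline{\max(1,\rho_x)}\to1$. On any compact range of $T$ it holds for very small and very large $z$. The singular set therefore has a highest point $(T_c,z_c)$, with $0<T_c<\infty$. \emph{Above $T_c$ all isotherms are continuous, and $\xi$ diverges as $(T_c,z_c)$ is approached.}

This point is critical in one of two senses. If $D(\infty)=0$ there, the Gibbs state is unique and the overlap is continuous, yet $D(\ell)\ge1/(234\ell^2)$ for every $\ell$. If instead $D(\infty)>0$, the susceptibility diverges, with $\max_z\chi_T\ge c/(T-T_c)$ in the thermodynamic limit.

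To prove the second statement, note that the mean overlaps of the plus and minus states differ by at least $D(\infty)/4$. Both lie between the one-sided derivatives of the convex pressure in $\ln z$, so the isotherm at $T_c$ jumps by at least this amount. At fixed $z$, temperature acts only through $h$ and $\Delta$, and
\[
\partial_h\overline{\langle Q\rangle}=\sum_x\overline{\Cov(s_x,Q)},\qquad
\partial_\Delta\overline{\langle Q\rangle}=-2\Delta\sum_x\overline{\langle s_x\rangle\Cov(s_x,Q)} .
\]
These thermal covariances are non-negative, and $\Cov(|S|,F)\le\Var F$. Hence $|\partial_T\overline{\langle Q\rangle}|\le C\,\partial_{\ln z}\overline{\langle Q\rangle}$. Above $T_c$ the jump is thus spread over a window of width at most $2C(T-T_c)$ in $\ln z$, as claimed.

The critical behaviour is that of the Gaussian RFIM, with no appeal to universality. At fixed $T$, Eqs.~(\ref{rfim}) and (\ref{gauss}) give an analytic change of variables from $(\ln z,1/T')$ to $(J,h)$ at fixed $\Delta$. The node correlation functions are RFIM correlation functions, and Eq.~(\ref{compare}) transfers the susceptibility exponents. For $T'=T$ the same exponents apply, provided that the curve (\ref{line}) crosses the RFIM phase boundary transversally.

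We have not proved that the RFIM transition is continuous, or that it is confined to $h=0$. These are the standard, numerically supported properties of that model, for which $\nu=1.38(10)$ and $\eta=0.5153(9)$ in $d=3$~\cite{FM}. Inserting the zero-temperature threshold $\Delta/J\simeq2.27$~\cite{FM} into Eq.~(\ref{line}) gives the estimate $J\approx1.55$, or $T_c\approx\sigma/7$.

We turn to the interfacial cost. Lowering $T'$ at fixed $T$ increases $J$ without changing $\Delta$. Condition (\ref{low}) thus holds at any $T$ if the reference is stable enough, in agreement with the enhanced bimodality found in Ref.~\cite{BJ}. Fix $0<\delta\le1/20$, put $w=\delta^3$, and let $I$ be the event $|Q-\frac12|\le\delta$. Define $\Upsilon=2JT$, and let $\Gamma=2\Upsilon L^{d-1}/T=4JL^{d-1}$ be the cost of two flat interfaces. Under condition (\ref{low}), for large $L$,
\begin{align}
-\ln\Pt(I)&=[1+O(\delta)]\,\frac{2\Upsilon}{T}\,L^{d-1}\qquad\text{typically},\label{typ}\\
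-\ln\overline{\Pt(I)}&=[1+O(\delta)]\,\frac{8\Upsilon^2}{c_vT^2}\,L^{d-2}.\label{av}
\end{align}
The leading term in Eq.~(\ref{av}) equals $\Gamma^2/(2\Delta^2V)$. So $\theta=d-1$ for a single sample, but \emph{$\theta=d-2$ for the averaged histogram}, which is the distribution defined in Ref.~\cite{BJ}. The average is dominated by rare references that stabilise a mixed state. These are analogous to the rare droplets of Huse and Fisher~\cite{HF}.

For Eq.~(\ref{typ}), suppose that $I$ occurs, that $B\le wN$, and that $|S\triangle A|\le wV$ with $|\partial A|\le3L^{d-1}$. By Eq.~(\ref{Qphi}), the density of $A$ is within $2\delta$ of $\frac12$, so Eq.~(\ref{iso}) gives $|\partial A|\ge(2-32\delta^2)L^{d-1}$. Equation (\ref{contour}) with $\alpha=2-33\delta^2$ then yields $\Pt(I)\le e^{-[1-O(\delta)]\Gamma}$.

Conversely, let $H$ be a slab filling half of the system, and let $G=\{|S\triangle H|\le2wV\}$. Write $g^A$ for the fields with their signs reversed in a set $A$. Reversing both spins and fields in $H$ maps $\Omega^-$ onto $G$ and changes the bond term by at most $\Gamma$. The partition function of $G$ therefore obeys $Z_G(g)\ge e^{-\Gamma}Z^-(g^H)$. Since $g^H$ and $g$ have the same law, concentration gives
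\begin{equation}
\ln\Pt(G)\ge-\Gamma-O(\sqrt V).
\label{G}
\end{equation}
Given $G$, the event $I$ has probability tending to one, by Eq.~(\ref{Qphi}). As $\sqrt V\ll\Gamma$, this proves Eq.~(\ref{typ}).

To bound the averaged probability from above, let $Z_I=Z\Pt(I)$ and $Y=\ln Z_I-\frac12\ln(Z^+Z^-)$. Then $\Pt(I)\le\min(1,e^Y)$, and $Y=\ln\Pt(I)+O(\sqrt V)$. The gradient of $Y$ has components
\[
\frac{\partial Y}{\partial g_x}=\Delta\Big[\langle s_x\rangle_I-\tfrac12\big(\langle s_x\rangle_++\langle s_x\rangle_-\big)\Big].
\]
Since $\sum_x(1\mp\langle s_x\rangle_\pm)^2\le8wV$, its norm is at most $\Lambda=\Delta\sqrt V(1+\sqrt{8w})$. Concentration and Eq.~(\ref{typ}) imply $\overline Y\le-[1-O(\delta)]\Gamma$. Take $t=\Gamma/\Lambda^2$, which is below one for large $L$. Then
\[
\overline{\Pt(I)}\le\overline{e^{tY}}\le e^{t\overline Y+t^2\Lambda^2/2}\le e^{-[1-O(\delta)]\Gamma^2/(2\Delta^2V)} .
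\]

For the matching lower bound, add a field $\mu=(1+\delta)\Gamma/V$ in $H$ and $-\mu$ outside it. This multiplies the weights by $e^{(1+\delta)\Gamma\omega(S)}$, where $\omega(S)=1-2|S\triangle H|/V$. A lattice line normal to the slab contributes at most $L$ to $V\omega(A)$, and contributes nothing unless it contains at least two bonds of $\partial A$. Hence $|\partial A|\ge2\omega(A)L^{d-1}$ for every $A$. Equation (\ref{contour}) with $\alpha=2(\omega_0-3w)$ then gives, without the added field,
\[
\Pt(\omega\ge\omega_0)\le e^{-(\omega_0-4w)\Gamma},
\]
and this bound is trivial for $\omega_0\le4w$.

With the added field, the configurations with $\omega\le1-10\delta^2$ therefore have total weight at most $(V+1)e^{(\delta-6w)\Gamma}$. By Eq.~(\ref{G}), the set $G$ typically has weight at least $e^{(\delta-5w)\Gamma}$. Thus $|S\triangle H|<5\delta^2V$ with probability tending to one, and so $I$ has joint probability $p\to1$, by Eq.~(\ref{Qphi}). Adding the field is a shift of the Gaussian variables $g_x$, with relative entropy $R=V\mu^2/(2\Delta^2)$. The entropy inequality $-p\ln\overline{\Pt(I)}\le R+\ln2$ completes the proof of Eq.~(\ref{av}).

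The limit $q\to\infty$ is not the cause of the transition. Let $y_x$ consist of $M$ units, each with one state of energy $-1$ and four of energy $+1$, so that $q=5^M$. At $T=T'=1/\ln2$ the two levels are equally likely. Equation (\ref{rfim}) is then an RFIM with symmetric binomial fields of standard deviation $\Delta=\frac12\sqrt M\ln2$. Their mean vanishes when $(e^{\eps/T}-1)r^d=4^M$, where $J\simeq M\ln(5/4)/[4(d+1)]$. So condition (\ref{low}) holds for large $M$. The proofs of Eqs.~(\ref{contour}) and (\ref{jump}) use only symmetry and concentration of the fields, and the bounded-differences inequality~\cite{BLM} supplies the same concentration bounds. Unmarked overlapping nodes number at most $(|\partial S|/2+B)/d$, which changes only the constants in Eqs.~(\ref{Qphi}) and (\ref{jump}). The jump thus occurs at finite $q$ and finite $\eps$.

We have shown that a finite-dimensional model with no disorder in its Hamiltonian can realise the random-field scenario exactly, critical region included. Two consequences bear on simulations. First, the model has no Kauzmann transition, and its static correlations at $\eps=0$ extend over only one lattice spacing. An RFIM critical point and an interfacial tension therefore do not by themselves imply growing amorphous order. Second, dividing the barrier of the fully averaged histogram by $L^{d-1}$ gives zero at large $L$, even though the tension is positive. The tension should be extracted by taking the logarithm before averaging, as is done for the Franz--Parisi potential in Ref.~\cite{GBT22}. We expect the exponents in Eqs.~(\ref{typ}) and (\ref{av}) to hold in atomistic liquids as well, but this remains a conjecture.

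\medskip
\emph{Proof of Eq.~(\ref{contour}).} Here constants depend only on $d$ and $w$, except in the final probability bound. Call two bonds adjacent if they lie in a common elementary square, and call the connected components of $\partial S$ \emph{contours}. A contour is \emph{small} if it has at most $wL/12$ bonds. Every contour meets each square in an even number of bonds. A small contour with $k$ bonds cannot wrap around the system, so it is the boundary of a set of at most $k^{d/(d-1)}\le k^{3/2}$ sites. Reversing the spins inside each small contour in turn changes $S$ into a set $A_0$, whose boundary consists of the large contours.

Call a set $A$ \emph{tame} if the endpoints of $\partial A$ lie in a connected set of at most $C_1|\partial A|$ sites, for a suitably large $C_1(d,w)$. The set $A_0$ is tame, because each large contour can be joined to the others by a path of length at most $dL$.

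Suppose that $|S\triangle A_0|>wV$, and let $m_k$ be the number of small contours with at least $k$ bonds. Then $\frac32\sum_kk^{1/2}m_k>wV$. Since $\frac38\zeta(\frac32)<1$, some $k\le wL/12$ has $m_k\ge wV/(4k^2)$. These $m_k$ contours together bound a set $A_1$, with $|\partial A_1|\ge km_k\ge3L^{d-1}$. Any $m$ sites can be joined, through a grid of lines with spacing $(V/m)^{1/d}$, using at most $Cm(V/m)^{1/d}$ sites. For $m=m_k$ this is at most $Ckm_k$, so $A_1$ is tame.

In either case, the event in Eq.~(\ref{contour}) implies that $\partial A\subset\partial S$ for some tame $A$ with $|\partial A|\ge\alpha L^{d-1}$. Reversing spins and fields in $A$, as in Ref.~\cite{DZ}, gives
\begin{equation}
\Pt(\partial A\subset\partial S)\le e^{-2J|\partial A|+X_A},\qquad X_A=\ln Z(g^A)-\ln Z(g).
\label{peierls}
\end{equation}
Given the fields outside $A\triangle A'$, the difference $X_A-X_{A'}$ has mean zero and Lipschitz constant at most $2\Delta|A\triangle A'|^{1/2}$.

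Let $\mathcal A_n$ be the family of tame sets with $|\partial A|=n\ge wL^{d-1}$. We control it by coarse-graining, following Ref.~\cite{FFS}. Let $A^{(j)}$ be the union of the dyadic cubes of side $2^j$ in which $A$ has density above $\frac12$. Then $A^{(0)}=A$, and at the largest scale $A^{(j)}$ is empty or the whole lattice.

If $A^{(j)}$ and $A^{(j+1)}$ differ within a dyadic cube of side $2^{j+1}$, then $A$ and its complement each fill a fraction at least $2^{-d-1}$ of that cube. The argument for Eq.~(\ref{iso}) shows that the cube contains at least $c2^{j(d-1)}$ bonds of $\partial A$. There are thus at most $M_j=Cn2^{-j(d-1)}$ such cubes, and $|A^{(j)}\triangle A^{(j+1)}|\le Cn2^j$.

To count the choices, pick an endpoint of $\partial A$ in each of these cubes. By tameness, the chosen sites can be ordered along a tour of length at most $2C_1n$. They are specified by a first site and at most $M_j$ displacements of this total length, which allows at most $Ve^{C(j+1)M_j}$ possibilities. The same form of bound holds after specifying the change within each cube. Summing over scales from $j$ upwards, the logarithm of the number of pairs $(A^{(j)},A^{(j+1)})$ is at most $C[(j+1)M_j+\ln^2L]$. In particular, $|\mathcal A_n|\le e^{Cn}$.

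The maximum of $m$ centred variables obeying the concentration bound with constant $\Lambda$ has mean at most $\Lambda\sqrt{2\ln m}$. Applying this to the increments $X_{A^{(j)}}-X_{A^{(j+1)}}$ gives
\[
\overline{\max_{A\in\mathcal A_n}X_A}\le C\Delta\sqrt V+C\Delta\sum_{j<\log_2L}\Big\{n2^j\big[(j+1)M_j+\ln^2L\big]\Big\}^{1/2}\le C\Delta n .
\]
The last step uses $d\ge3$: the series $\sum_j(j+1)^{1/2}2^{-j(d-2)/2}$ converges, while $\sqrt V$ and $\sqrt{nL}\ln L$ are both $o(n)$.

For large $K$ this mean is below $wJn/4$. The maximum has Lipschitz constant at most $2\Delta\sqrt V$, so it exceeds $wJn/2$ with probability at most $\exp[-(wJn)^2/(128\Delta^2V)]$. The sum of these probabilities over $n\ge wL^{d-1}$ is at most $e^{-cL^{d-2}}$. For all other reference configurations, Eq.~(\ref{peierls}) bounds the left side of Eq.~(\ref{contour}) by
\[
\sum_{n\ge\alpha L^{d-1}}e^{Cn-(2-w/2)Jn}\le e^{-(2-w)\alpha JL^{d-1}},
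\]
provided that $K$ is large enough. \hfill$\square$

\end{document}
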